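\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Macroscopic scalar curvature and the first Betti number]{Macroscopic scalar curvature and \\ the cube root of the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
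Let $M$ be a complete orientable Riemannian $3$-manifold in which balls of radius $10$ have volume at most $4$, and loops in unit balls bound in the concentric balls of radius $2$. Alpert, Balitskiy, and Guth bounded the Urysohn $1$-width of $M$ linearly in the first Betti number $\beta$, and conjectured a bound independent of $\beta$. We prove a bound of order $\beta^{1/3}$ and show that this order is optimal. In particular, the conjecture is false. Without orientability, the optimal order is the square root of the mod $2$ Betti number.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Urysohn width} $\UW_k(X)$ measures how far a metric space $X$ is from being $k$-dimensional. It is the infimum of the numbers $w$ for which $X$ can be mapped continuously to a $k$-dimensional simplicial complex with all fibers of diameter at most $w$. Gromov~\cite{Gro86, Gro88} conjectured that a positive lower bound on the scalar curvature of a complete $n$-manifold gives an upper bound on $\UW_{n-2}$. This is known for $n=3$~\cite{CL, LM}, and a proof for $n \ge 4$ has recently been announced~\cite{OAI}.

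In the macroscopic version of the problem, the curvature bound is replaced by an upper bound on the volumes of balls of a fixed radius. Guth~\cite{Gut17} proved that a sufficiently small bound of this kind controls $\UW_{n-1}$. It cannot control $\UW_{n-2}$, as one sees by multiplying a large sphere by a short circle. To exclude such examples, Alpert, Balitskiy, and Guth~\cite{ABG} paired the volume bound with an acyclicity condition. In dimension $3$ their hypotheses are the following.
\begin{enumerate}
\item[(V)] For every $x \in M$, we have $\Vol B_{10}(x) \le 4$.
\item[(A)] For every $x \in M$, the map $H_1(B_1(x);\Z) \to H_1(B_2(x);\Z)$ is zero.
\end{enumerate}

\begin{conjecture}[{\cite[Conjecture~3]{ABG}}]\label{conj-abg}
For each $n$ there are $R_n, \delta_n, C_n > 0$ such that $\UW_{n-2}(M) \le C_n$ whenever $M$ is a closed Riemannian $n$-manifold that satisfies \textup{(A)} and whose balls of radius $R_n$ have volume at most $\delta_n$.
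\end{conjecture}

Their main theorem~\cite[Theorem~4]{ABG} says that a complete orientable $3$-manifold with first Betti number $\beta$ that satisfies (V) and (A) has $\UW_1 \le 24(\beta+1)$. Isley~\cite{Isl} extended this to higher dimensions under additional filling conditions, again with a bound linear in $\beta$. Kumar and Sen~\cite{KS} disproved, for $n \ge 4$, a companion conjecture in which volumes are measured in universal covers of balls. As far as we know, Conjecture~\ref{conj-abg} has remained open for $n=3$, and the linear bound has not been improved. We determine the correct dependence on $\beta$. All ambient manifolds in this paper are connected.

\begin{theorem}[Upper bound]\label{thm-main}
Let $M$ be a complete orientable Riemannian $3$-manifold satisfying \textup{(V)} and \textup{(A)}, and let $\beta = \dim H_1(M;\Q)$. Then
\[
\UW_1(M) \le 3000\,\beta^{1/3} + 1000.
\]
\end{theorem}

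\begin{theorem}[Sharpness]\label{thm-sharp}
There is a constant $c>0$ with the following property. For every sufficiently large $\beta$ and every $\delta>0$, there is a closed orientable Riemannian $3$-manifold $M$ satisfying \textup{(A)}, with
\[
\Vol M < \delta, \qquad \dim H_1(M;\Q) \le \beta, \qquad \UW_1(M) \ge c\,\beta^{1/3}.
\]
In particular, Conjecture~\ref{conj-abg} is false for $n=3$.
\end{theorem}

For manifolds that need not be orientable, the linear bound holds with mod $2$ coefficients~\cite[Remark~7]{ABG}. Here the optimal exponent is different.

\begin{theorem}[Without orientability]\label{thm-nonor}
Let $M$ be a complete Riemannian $3$-manifold satisfying \textup{(V)} and the version of \textup{(A)} with $\Z/2$ coefficients, and let $\beta = \dim H_1(M;\Z/2)$. Then $\UW_1(M) \le 3000\,\beta^{1/2}+1000$.

Conversely, there is $c>0$ such that for every sufficiently large $\beta$ and every $\delta>0$, some closed Riemannian $3$-manifold $M$ satisfying \textup{(A)} has $\Vol M<\delta$, $\dim H_1(M;\Z/2) \le \beta$, and $\UW_1(M) \ge c\,\beta^{1/2}$.
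\end{theorem}

We have not optimized the constants, and for small $\beta$ the bounds of~\cite{ABG} are numerically better.

The exponents arise as follows. A localized form of the argument of~\cite{ABG} shows that $M$ resembles a graph away from at most $\beta$ balls of bounded radius. By a method of Papasoglu~\cite{Pap23}, these balls can be painted in $k$ colors so that monochromatic clusters have diameter $O(\beta^{1/k})$. A coloring with two colors bounds the $1$-width directly. With three colors one would expect to bound only the $2$-width. However, the colors can be made to meet along short loops, and in an orientable manifold condition (A) lets us remove these loops. Four colors cannot be reduced in this way, for a reason that involves the fundamental group. There are homology handlebodies whose groups have no non-abelian free quotient, and we arrange copies of one along the cubic grid in $\R^3$.

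The same methods settle two further problems. Remark~\ref{rem-bb} answers a question of Balitskiy and Berdnikov~\cite[Question~5.1]{BB}, and Example~\ref{ex-hw} disproves the conjecture on homological width from~\cite[Conjecture~12]{ABG}. For completeness, Example~\ref{ex-high} shows that Conjecture~\ref{conj-abg} also fails for all $n\ge4$; the mechanism there is due to Bolotov~\cite{Bol} and to Kumar and Sen~\cite{KS}.

\section{Proof of the main result}\label{sec-upper}

We write $B_r(A)$ and $\overline B_r(A)$ for the open and closed $r$-neighborhoods of a set $A$. An \emph{$s$-chain} in a metric space is a finite sequence of points in which consecutive points are at most $s$ apart. A \emph{$k$-coloring} is a partition into $k$ arbitrary subsets. We may assume $\beta<\infty$. Both upper bounds follow from the next two propositions.

\begin{proposition}\label{prop-color}
Let $M$ and $\beta$ be as in Theorem~\ref{thm-main} or as in the first part of Theorem~\ref{thm-nonor}. For $k=2$ and $k=3$, there is a $k$-coloring of $M$ in which every monochromatic $20$-chain has diameter at most $1600\,(k!\,\beta)^{1/k}+940$.
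\end{proposition}

\begin{proposition}\label{prop-three}
Let $M$ be a complete orientable Riemannian $3$-manifold satisfying \textup{(V)} and \textup{(A)}. If $M$ has a $3$-coloring in which every monochromatic $20$-chain has diameter at most $\Delta$, then $\UW_1(M) \le \Delta+20$.
\end{proposition}

We pass from colorings to widths by two observations. First, if all $20$-chains in a set $W$ have diameter at most $\Delta$, then the components of $B_{10}(W)$ have diameter at most $\Delta+20$. Second, suppose that finitely many open sets cover $M$ with multiplicity at most $2$, and that their components have diameter at most $w$. Then a partition of unity maps $M$ to the nerve of the cover by components, so $\UW_1(M) \le w$.

These observations and the case $k=2$ of Proposition~\ref{prop-color} give the first part of Theorem~\ref{thm-nonor}. The case $k=3$ and Proposition~\ref{prop-three} give Theorem~\ref{thm-main}, since $1600\cdot 6^{1/3}<3000$.

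The volume bound enters only through the following lemma. Its proof adapts the almost minimal separating sets of~\cite{Pap20}.

\begin{lemma}\label{lem-short}
Let $M$ be a complete Riemannian $3$-manifold satisfying \textup{(V)}, let $A \subset M$ be compact, and let $A' \subset M$ be closed. There are a compact smooth domain $\Omega \subset M$ and a compact smooth subsurface $\Sigma \subset \partial\Omega$ such that
\[
A \subset \Int\Omega, \qquad \Omega \subset B_8(A), \qquad A' \cap \partial\Omega \subset \Sigma\setminus\partial\Sigma, \qquad \Sigma \subset B_5(A'),
\]
and each component of $\partial\Sigma$ lies in the unit ball around any of its points.
\end{lemma}

\begin{proof}
Let $T$ be either $M$ or a closed surface in $M$, let $F \subset M$ be closed with $F \cap T$ compact, and fix $0<a<b$ and $\eps>0$. Call a compact smooth domain in $T$ \emph{admissible} if it lies in $B_{2b}(F)$ and contains $F \cap T$ in its interior. Choose an admissible $D$ whose boundary volume $|\partial D|$ is within $\eps$ of the infimum. We claim that for every $x \in M$,
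\begin{equation}\label{eq-min}
|\partial D \cap B_a(x)| \le \frac{|T \cap B_b(x)|}{b-a} + \eps.
\end{equation}

Apply the coarea inequality and Sard's theorem to a smooth approximation of $d(x,\cdot)$. This gives a compact smooth domain $D'\subset T\cap B_b(x)$, containing $T \cap B_a(x)$ in its interior, such that $\partial D'$ is transverse to $\partial D$ and $|\partial D'| \le |T\cap B_b(x)|/(b-a)$ up to an arbitrarily small error. If $D'$ misses $F$, replace $D$ by $D \setminus \Int D'$. Otherwise $D' \subset B_{2b}(F)$, and we replace $D$ by $D \cup D'$. In both cases the new boundary lies in $(\partial D \setminus B_a(x)) \cup \partial D'$, and rounding the corners gives an admissible domain at arbitrarily small cost. Almost minimality of $D$ now gives~\eqref{eq-min}.

Let $\Omega$ be the domain obtained for $T=M$, $F=A$, and $(a,b) = (5/2,4)$. By (V), the area of $\partial \Omega$ in any ball of radius $5/2$ is at most $8/3+\eps$. Let $\Sigma$ be the domain obtained for $T=\partial\Omega$, $F = A'$, and $(a,b)=(1,5/2)$. The length of $\partial\Sigma$ in any unit ball is at most $16/9+2\eps$, which is less than $2$ for small $\eps$. A circle through $x$ that leaves $B_1(x)$ has length at least $2$ inside $B_1(x)$, so the last assertion follows.
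\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-three}]
Let $W_0,W_1,W_2$ be the color classes. Split $W_0$ into \emph{clusters}, putting two points in the same cluster if a $20$-chain in $W_0$ joins them. The clusters $U$ are bounded and at mutual distance at least $20$, so the sets $B_{10}(U)$ are disjoint and form a locally finite family. Apply Lemma~\ref{lem-short} with $A = \overline U$ and $A' = \overline{W_1}$ to get $\Omega_U$ and $\Sigma_U$. Put $\Omega = \bigcup \Omega_U$, $\Sigma = \bigcup\Sigma_U$, and $\Gamma = \partial\Sigma$.

Choose a smooth function $u$ on $M$ that is positive inside $\Omega$, negative outside $\Omega$, and has $0$ as a regular value. Choose a function $v$ on $\partial\Omega$ related in the same way to $\Sigma$. Using a partition of unity, extend $v$ smoothly to $M$ so that it is positive on $\overline{W_1}$ and negative outside $B_5(W_1)$. The map $\Psi = (u,v) \co M \to \R^2$ has $0$ as a regular value, and $\Psi^{-1}(0) = \Gamma$. Divide the plane into the three sectors
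\[
I_0 = \{u \ge 0\}, \qquad I_1 = \{u \le 0,\ v \ge 0\}, \qquad I_2 = \{u \le 0,\ v\le0\}.
\]
Then $\Psi^{-1}(I_i) \subset B_8(W_i)$ for each $i$. For $i=2$ this holds because $\Psi^{-1}(I_2)$ misses $W_0$ and $W_1$. In particular, $B_2(\Gamma) \subset B_{10}(W_i)$ for all three values of $i$.

Let $\theta = \Psi/|\Psi| \co M \setminus \Gamma \to S^1$. By Lemma~\ref{lem-short} and (A), each component of $\partial\Sigma_U$ bounds in $B_2(\partial\Sigma_U)$. Take a compact smooth domain $Q_U \subset B_2(\partial\Sigma_U) \subset B_{10}(U)$ whose interior contains these components and their fillings. Since $S^1$ is a $K(\Z,1)$, the only obstruction to extending $\theta|_{\partial Q_U}$ over $Q_U$ is the coboundary of its class, which lies in $H^2(Q_U,\partial Q_U;\Z)$. This coboundary is the pullback under $\Psi$ of a generator of $H^2(\R^2,\R^2\setminus 0)$. As $M$ is orientable, it is Poincar\'e dual to the class of $\partial\Sigma_U$ in $H_1(Q_U;\Z)$, which is zero.

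Hence there is a continuous map $\theta' \co M \to S^1$ that agrees with $\theta$ outside the sets $Q_U$. The three closed sets $\theta'^{-1}(I_i) \subset B_{10}(W_i)$ cover $M$ and have no common point. Enlarge them to open sets with the same properties. The components of these open sets have diameter at most $\Delta+20$, as required.
\end{proof}

We turn to Proposition~\ref{prop-color}. Fix $p \in M$ and put $t = d(p,\cdot)$. For each $x \in M$ choose a minimizing geodesic $\eta_x$ from $p$ to $x$. Call $x$ \emph{wide} if there is a path $\sigma_x$ from $x$ to a point $x^*$ with $d(x,x^*) = 150$, along which $|t - t(x)| \le 30$. We may take $\sigma_x$ inside $\overline B_{150}(x)$. A wide point determines the $1$-cycle $c_x = \eta_x + \sigma_x - \eta_{x^*}$. The next lemma uses the capping argument of~\cite[Theorem~6]{ABG}, applied to all levels of $t$ simultaneously.

\begin{lemma}\label{lem-wide}
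In the setting of Proposition~\ref{prop-color}, a set of wide points at mutual distance at least $300$ has at most $\beta$ elements.
\end{lemma}

\begin{proof}
Let $x$ be a point of the set. If $t(y) \le t(x)+30$ and $d(x,y)\ge150$, then $\eta_y$ misses $B_{56}(x)$. Indeed, a point $e$ of the intersection would have $d(e,y) = t(y)-t(e) < 86$, giving $d(x,y)<142$. This applies to $y=x^*$. It also applies to every point of $\sigma_{x'}$, if $x'$ is another point of the set with $t(x') \le t(x)$. Thus
\begin{equation}\label{eq-miss}
B_{56}(x) \text{ misses } \eta_{x^*}, \text{ and it misses } c_{x'} \text{ whenever } x'\ne x \text{ and } t(x') \le t(x).
\end{equation}

Apply Lemma~\ref{lem-short} with $A = \overline B_{46}(x)$ and $A' = \overline B_2(\eta_x)$. Cap off $\partial\Sigma$ inside $B_2(\partial \Sigma)$ to obtain a $2$-cycle $z_x$ in $B_{56}(x)$, with integer or mod $2$ coefficients as appropriate. The caps miss $\eta_x$, since $\partial\Sigma$ misses $A'$. Every $q \in \Sigma$ is at distance less than $7$ from some $e \in \eta_x$. Since $d(q,x)>46$, we have $t(e) < t(x)-39$, and so $t(q) < t(x)-32$. Therefore $t<t(x)-30$ on $z_x$, and $z_x$ misses $\sigma_x$.

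It follows that the intersection number $z_x \cdot c_x$ equals $\partial\Omega \cdot \eta_x$. From $150 \le t(x)+t(x^*) \le 2t(x)+30$ we get $t(x) \ge 60$, so $p \notin \Omega$, whereas $x \in \Int \Omega$. Hence $z_x \cdot c_x = \pm1$. By~\eqref{eq-miss}, for any finite subset ordered by the value of $t$, the matrix $(z_x \cdot c_{x'})$ is triangular. So the classes $[c_x]$ are linearly independent.
\end{proof}

The following is a finite form of the argument of~\cite{Pap23}.

\begin{lemma}\label{lem-finite}
Let $P$ be a finite metric space, let $s>0$, and let $k \in \{2,3\}$. Then $P$ has a $k$-coloring in which every monochromatic $s$-chain has diameter at most $2s\,(k!\,|P|)^{1/k}$.
\end{lemma}

\begin{proof}
Put $r = \lfloor (k!\,|P|)^{1/k} \rfloor$ and $P_0 = P$. Given $P_j$, let $P_{j+1} \subset P_j$ be a subset of least cardinality such that all $s$-chains in $P_j \setminus P_{j+1}$ have diameter at most $2rs$. It suffices to show that $P_k$ is empty.

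Suppose $x \in P_k$. Let $D_i$ be the closed ball of radius $is$ around $x$, and let $n_j(i) = |P_j \cap D_i|$. An $s$-chain cannot jump over the shell $D_{i+1}\setminus D_i$. So for $0\le i \le r$, the set $(P_{j+1} \setminus D_i) \cup (P_j \cap (D_{i+1} \setminus D_i))$ competes with $P_{j+1}$, and
\[
n_j(i+1) \ge n_j(i) + n_{j+1}(i).
\]
Since $n_j(i) \ge 1$ for all $j\le k$, induction and Pascal's rule give $n_{k-m}(i) \ge \sum_{l=0}^m \binom il$ for $i \le r+1$ and $m\le k$. Thus $|P| \ge \sum_{l=0}^k \binom{r+1}{l} \ge (r+1)^k/k! > |P|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-color}]
We color the wide points and the other points separately, as in the union theorem for asymptotic dimension~\cite{BD}. Let $P$ be a maximal set of wide points at mutual distance at least $300$. Then $|P| \le \beta$, and every wide point $x$ is within $300$ of some $\nu(x) \in P$. Color $P$ by Lemma~\ref{lem-finite} with $s=800$, and give $x$ the color of $\nu(x)$. Give each remaining point the color $0$ or $1$ according to the parity of $\lfloor t/20 \rfloor$.

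Along a monochromatic $20$-chain with no wide points, $\lfloor t/20 \rfloor$ is constant. Join consecutive points by minimizing geodesics. For any point $x$ of the chain, the resulting path satisfies $|t-t(x)| \le 30$. Since $x$ is not wide, the path stays in $B_{150}(x)$. So the chain has diameter less than $150$.

Now consider a monochromatic $20$-chain that contains wide points. By the previous paragraph, each of its points is within $170$ of one of its wide points, and successive wide points are at most $190$ apart. Their images under $\nu$ form a monochromatic $800$-chain in $P$. So the diameter of the original chain is at most $1600\,(k!\,\beta)^{1/k} + 2(300+170)$.
\end{proof}

\begin{remark}\label{rem-bb}
Let $M$ be a closed Riemannian manifold of any dimension whose unit balls have $1$-width less than $1/15$, and let $\beta = \dim H_1(M;\Z/2)$. Balitskiy and Berdnikov~\cite{BB} proved that $\UW_1(M)<\beta+1$, constructed surfaces with width of order $\beta^{1/2}$, and asked for the optimal order for surfaces. In fact
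\[
\UW_1(M) \le 50\,\beta^{1/2}+17.
\]

Scale $M$ by $60$. The proof of Proposition~\ref{prop-color} uses the hypotheses only through Lemma~\ref{lem-wide}, so it suffices to check that lemma, which we do by their winding number argument. Suppose that a nonempty sum of the cycles $c_{x'}$ bounds a mod $2$ chain, and let $x$ maximize $t$ among the points involved. Subdivide the chain finely and discard the simplices that miss $B_{56}(x)$. By~\eqref{eq-miss}, we get a cycle $c$ that bounds in $Q=\overline B_{57}(x)$ and agrees with $\eta_x+\sigma_x$ in $B_{56}(x)$.

The map $F = (t(x)-t,\ d(x,\cdot))$ to the $(a,b)$-plane is $\sqrt2$-Lipschitz. It sends $\eta_x$ to the line $a=b$, sends $\sigma_x$ to the strip $|a| \le 30$, and sends the rest of $c$ to the half-plane $b\ge56$. So $F(c)$ misses the open triangle $30<a<b<56$, whose inradius exceeds $7$. It winds an odd number of times around the triangle, as a downward ray shows. But $\UW_1(Q)<4$, so fact (F) of Section~\ref{sec-lower} gives a map $Q \to \R^2$ within $4\sqrt2<6$ of $F$ that omits a point within distance $1$ of the incenter. This is impossible, because $c$ bounds in $Q$.
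\end{remark}

\section{Proof of sharpness}\label{sec-lower}

A compact metric space $Q$ with $\UW_1(Q)<w$ has a finite open cover of multiplicity at most $2$ by sets of diameter less than $w$, and also such a closed cover. We use two further standard facts.
\begin{enumerate}
\item[(E)] A null-homotopic map from $S^m$ to a graph, $m\ge1$, extends over the ball without enlarging its image. Indeed, the image is a finite connected graph, so it is aspherical and $\pi_1$-injective in the target. For $m\ge2$ this applies to every map.
\item[(F)] Suppose that $Q$ is compact, $\UW_1(Q)<w$, and $F \co Q \to \R^2$ takes sets of diameter less than $w$ to sets of diameter at most $w'$. Then some continuous $F'$ with $|F-F'| \le w'$ has its image in a finite union of segments. Indeed, take $F' = \sum \phi_i F(q_i)$, where $(\phi_i)$ is a partition of unity for a cover as above and $q_i$ lies in the $i$th set. This is Gromov's fiber contraction~\cite{Gro88}.
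\end{enumerate}
A space is \emph{periodic} if it carries a free, proper, cocompact action of $\Z^k$. For an invariant length metric on a connected periodic space, any equivariant continuous map to $\R^k$ is a quasi-isometry. So uniform boundedness of a family of subsets can be tested in $\R^k$.

The next proposition reduces the lower bounds to topology.

\begin{proposition}\label{prop-real}
Let $\varphi \co N \to K$ be a map from a closed $3$-manifold to a finite $2$-dimensional simplicial complex. Let $\wt K \to K$ be a $\Z^k$-covering, let $\wt N$ be its pullback to $N$, and let $\wt\varphi \co \wt N \to \wt K$ be the induced map. Suppose that $\wt N$ is connected and that
\begin{enumerate}
\item[(a)] $\wt\varphi$ is injective on $H_1(\,\cdot\,;\Z)$;
\item[(b)] $\UW_1(\wt N) = \infty$.
\end{enumerate}
Then there are $c,C>0$ such that for every integer $R \ge C$ and every $\delta>0$, there is a closed Riemannian $3$-manifold $M$ satisfying \textup{(A)}, orientable if $N$ is, with $\Vol M<\delta$, $\dim H_1(M;\Z/2) \le CR^k$, and $\UW_1(M) \ge cR$.
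\end{proposition}

\begin{proof}
We first collapse $N$ so that short loops bound within some fixed distance $L$. We then add shortcuts that bring the fillings into balls of radius $2$ without creating short loops.

\emph{Step 1: collapse.} We pull back a metric from $K$, as in Babenko's work~\cite{Bab}. Embed $K$ in a Euclidean space by barycentric coordinates. After a straight-line homotopy, the coordinates $\varphi_v$ of $\varphi$ form a smooth partition of unity subordinate to the preimages of the open stars under the original map. Near any point at most three of them are nonzero, so $d\varphi$ has rank at most $2$. Fix a metric $g$ on $N$, and for $0<\eps\le1$ put
\[
g_\eps = 100^2 \sum_v d\varphi_v^2 + \eps^2 g.
\]
Then $g_\eps \le g_1$, and $\Vol(N,g_\eps) \to 0$ as $\eps\to0$. Write $d$ for the $g_\eps$-distance on $\wt N$. Let $F \co \wt N \to \R^k$ be the composition of $\wt\varphi$ with an equivariant map $\wt K \to \R^k$ that is linear on simplices. It is Lipschitz for $d$, with a constant independent of $\eps$.

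Choose a common regular value $\lambda \in (0,1/5)$ of the functions $\varphi_v$. For each vertex $v$ of $\wt K$, the set $\{\wt\varphi_v \ge \lambda\}$ is a compact submanifold of $\wt N$ that maps into the contractible star of $v$. By (a), its finitely generated first homology dies in $\wt N$, and hence in a larger compact set. There are finitely many orbits of vertices, so these compact sets can be chosen to have $g_1$-diameter less than some $L \ge 10$. On a loop of $g_\eps$-length at most $10$, some coordinate $\wt\varphi_v$ starts at $1/3$ or more and stays above $\lambda$. Thus, for every $\eps$,
\begin{equation}\label{eq-fill}
\text{a loop in $\wt N$ of length at most $10$ through $y$ bounds in } \{z : d(y,z)<L\}.
\end{equation}

\emph{Step 2: shortcuts.} Fix an invariant set $P \subset \wt N$, with finitely many orbits, that is $0.001$-dense for $g_1$ and hence for $g_\eps$. For each $p \in P$ take a new vertex $h_p$, called a \emph{hub}. Form a periodic length space $X \supset \wt N$ by attaching the following edges, for $p,q \in P$:
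\begin{center}
\begin{tabular}{llll}
edge & ends & length & present when \\ \hline
stem & $p$, $h_p$ & $0.5$ & always \\
bridge & $p$, $q$ & $1.03$ & $1 \le d(p,q) \le 2L$ \\
leg & $h_p$, $q$ & $1.03$ & $0.6 \le d(p,q) \le 4L$ \\
link & $h_p$, $h_q$ & $0.7$ & $0.6 \le d(p,q) \le 4L$
\end{tabular}
\end{center}
Bridges and links are indexed by unordered pairs, and legs by ordered pairs. Since $F$ is uniformly Lipschitz, the number of orbits of edges is bounded independently of $\eps$. Extend $F$ to $X$ by setting $F(h_p) = F(p)$ and interpolating linearly on edges. The extension is equivariant and uniformly Lipschitz, so
\begin{equation}\label{eq-disp}
d_X(x,\tau x) \ge c_1|\tau| \qquad (x \in X,\ \tau \in \Z^k),
\end{equation}
with $c_1>0$ independent of $\eps$.

An \emph{excursion} is a nonconstant edge path without backtracking that meets $\wt N$ exactly at its ends. An excursion is a bridge, or consists of a stem and a leg, or consists of two stems and one link, or has length at least $2.06$. Reading off the table, every excursion has length at least $1.03$, and its length plus the $d$-distance between its ends is at least $2.03$. A cycle made of links has length at least $2.1$. Consequently, once backtracking along edges is cancelled, a piecewise geodesic loop in $X$ of length at most $2.01$ either is constant or lies in $\wt N$. The cancellation is a homotopy within the image of the loop.

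Next we claim that for $x \in X$ and $y \in \wt N$,
\begin{equation}\label{eq-see}
d_X(x,y) \le 1.01 \quad\Longrightarrow\quad \{z \in \wt N : d(y,z)<L\} \subset B_{1.95}(x).
\end{equation}
It suffices to show that $d_X(x,z) \le 1.93$ for each $z \in P$ with $d(y,z) \le L+1$. A shortest path from $x$ to $y$ contains no excursion. So it follows the edges for a distance $a \le 1.01$, reaches a point $q \in P$, and then stays in $\wt N$. (If $x \in \wt N$, let $q$ be a nearest point of $P$ and put $a=0.001$.) We have $d(q,z) \le 2L$, so $d_X(q,z) \le 1.03$, either by a bridge or directly. This settles the case $a \le 0.9$. If $d(q,z)<0.6$, then $d_X(x,z) \le 1.61$. In the remaining case, $a>0.9$ and there is a leg from $h_q$ to $z$. Consider the edge along which the path reaches $q$.
\begin{itemize}
\item If it is a bridge from $p$, then $d_X(x,p) \le 0.13$ and $d(p,z) \le 4L$. Going from $p$ to $z$ directly or through $h_p$ gives $d_X(x,z) \le 0.13+1.53$.
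\item If it is a leg from $h_p$, then $d_X(x,h_p)\le0.13$, and a link joins $h_p$ to $h_q$. So $d_X(x,z) \le 0.13+0.7+1.03$.
\item If it is the stem, then $d_X(x,h_q) \le 0.51$. So $d_X(x,z) \le 0.51+1.03$.
\end{itemize}
This proves~\eqref{eq-see}.

Given a loop in $B_{1.003}(x) \subset X$, approximate it by a broken geodesic with short segments and join the break points to $x$. This expresses it as a sum of loops through $x$ of length at most $2.01$. Each of these contracts within its image, or deforms within its image to a loop in $\wt N$ to which~\eqref{eq-fill} and~\eqref{eq-see} apply. Hence every loop in $B_{1.003}(x)$ is null-homologous in $B_{1.95}(x)$.

\emph{Step 3: thickening.} Replace each hub by a tiny $3$-sphere, and each edge by a thin tube $S^2 \times I$ of the same length, attached as in a connected sum. The tubes ending at $p \in P$ are attached inside a tiny ball around $p$. Do this equivariantly, and respect orientations if $N$ is orientable. We get a periodic Riemannian manifold $\wt M$, together with an equivariant map $\kappa \co \wt M \to X$ that collapses the tiny balls, the tiny spheres, and the cross-sections of the tubes. If these are small enough, then $\Vol(\wt M/\Z^k) \le 2\Vol(N,g_\eps)$ and
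\[
|d_{\wt M}(x,y) - d_X(\kappa x,\kappa y)| \le 0.001\,(1+d_X(\kappa x,\kappa y)).
\]

The map $\kappa$ is a proper surjection whose fibers are points, $2$-spheres, and $3$-spheres with open balls removed. A proper surjection of locally finite polyhedra whose fibers are simply connected compact manifolds induces isomorphisms on $\pi_0$ and $\pi_1$~\cite{Sma}. So $H_1(\kappa^{-1}(O)) \to H_1(O)$ is an isomorphism for every open $O \subset X$. By Step~2, $\wt M$ satisfies (A).

Moreover, $\UW_1(\wt M) = \infty$. Otherwise, take a map from $\wt M$ to a graph with uniformly bounded fibers, restrict it to $\wt N$ minus the tiny balls, and extend over these balls by (E). The fibers remain uniformly bounded, contradicting (b).

\emph{Step 4: quotients.} Let $M = \wt M/R\Z^k$, and choose $\eps$ so that $\Vol M<\delta$. By~\eqref{eq-disp}, there are $c,C>0$ independent of $\eps$ such that for $R\ge C$, every nonzero element of $R\Z^k$ moves every point of $\wt M$ by at least $4cR \ge 10$. Unit balls of $M$ therefore lift to $\wt M$, and $M$ satisfies (A). If $\UW_1(M)<cR$, then an open cover of $M$ of multiplicity at most $2$ by sets of diameter less than $cR$ lifts to a locally finite, uniformly bounded cover of $\wt M$ of the same multiplicity. This contradicts $\UW_1(\wt M) = \infty$.

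Finally, $\wt M/\Z^k$ is the connected sum of $N$ with a bounded number of $S^2$-bundles over the circle, so its fundamental group has a bounded number of generators. The subgroup $\pi_1(M)$ has index $R^k$, so it has at most $CR^k$ generators, after enlarging $C$.
\end{proof}

For the orientable examples, condition (b) will come from the following lemma. Let $\wt G \subset \R^3$ be the $1$-skeleton of the tiling by unit cubes.

\begin{lemma}\label{lem-grid}
Let $f$ be a continuous map from $\wt G$ to a graph $Z$. Suppose that for every unit cube, the fundamental group of its $1$-skeleton has abelian image in $\pi_1(Z)$. Then the fibers of $f$ are not uniformly bounded.
\end{lemma}

\begin{proof}
Suppose they are. Call a square or cube of the tiling \emph{essential} if $f$ is not null-homotopic on its $1$-skeleton. The union $O$ of the relative interiors of the essential squares and cubes is open in $\R^3$, and its complement is a subcomplex.

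Define the \emph{core} of a noncontractible loop in $Z$ to be the image of the cyclically reduced loop freely homotopic to it. The core lies in the image of the original loop, and it does not change if we pass to a nonzero power. Abelian subgroups of free groups are cyclic. So the loops in the $1$-skeleton of an essential cube that have noncontractible image all give the same core, and two cubes that share an essential face give the same core. It follows that all the cubes in one component of $O$ meet a common fiber of $f$. Hence the components of $O$ are uniformly bounded.

By (E), $f$ extends over $\R^3 \setminus O$ so that each cell maps into the image of its $1$-skeleton. The fibers remain uniformly bounded. Thus $[0,m]^3 \setminus O$ has a finite closed cover of multiplicity at most $2$, with diameters bounded independently of $m$. Enlarge these sets slightly to open sets, keeping the multiplicity, and add the components of $O$. We obtain a finite open cover of $[0,m]^3$ of multiplicity at most $3$. For large $m$, no member meets two opposite faces, which contradicts the Lebesgue covering lemma.
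\end{proof}

To force commutativity we use a theorem of Lyndon and Sch\"utzenberger~\cite{LS}: if elements of a free group satisfy $u^lv^m = w^n$ with $l,m,n \ge 2$, then $u,v,w$ are powers of a common element. Manifolds like the one in the next lemma go back to Jaco~\cite{Jac}.

\begin{lemma}\label{lem-H}
Let $V$ be the orientable handlebody of genus $2$. There is a compact orientable $3$-manifold $H$, with an identification $\partial H = \partial V$, such that:
\begin{enumerate}
\item the map $H_1(\partial H) \to H_1(H)$ is onto and has the same kernel as $H_1(\partial V) \to H_1(V)$;
\item every homomorphism from $\pi_1(H)$ to a free group has cyclic image.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a pair of pants. Glue three solid tori to $\Pi \times [0,1]$ along the three annuli of $\partial\Pi \times [0,1]$, so that the annuli wind $2$, $2$, and $3$ times along the respective solid tori. The result $H$ is orientable, its boundary is a connected surface of genus $2$, and $\pi_1(H) = \langle u,v,w \mid u^2v^2=w^3 \rangle$. This gives (2).

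We have $H_1(H) \cong \Z^2$ and $\chi(H)=-1$, so $H_1(H,\partial H) \cong H^2(H) = 0$. Hence $H_1(\partial H) \to H_1(H)$ is onto. Its kernel is a direct summand of rank $2$ on which the intersection form vanishes. The group $\mathrm{Sp}(4,\Z)$ acts transitively on such summands, and its elements are realized by diffeomorphisms of the surface. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
It suffices to produce an orientable $N$ as in Proposition~\ref{prop-real} with $k=3$, and then to take $R = \lfloor (\beta/C)^{1/3} \rfloor$.

Let $G = \wt G/\Z^3$, a wedge of three circles. Let $Y$ be the connected sum of three copies of $S^2 \times S^1$, and let $\varphi_0 \co Y \to G$ induce an isomorphism on $\pi_1$. Choose edge loops $a_1,\dots,a_5$ in the $1$-skeleton of $[0,1]^3$, based at the origin, that generate its fundamental group. For $i<j$, the pair $a_i,a_j$ defines a map $\alpha_{ij}$ from $\Theta = S^1 \vee S^1$ to $G$. By general position, there are disjoint embedded copies $\Theta_{ij} \subset Y$ of $\Theta$ on which $\varphi_0$ is homotopic to $\alpha_{ij}$. Take disjoint regular neighborhoods $V_{ij}$ of these, with retractions $r_{ij} \co V_{ij} \to \Theta$. After a homotopy, $\varphi_0 = \alpha_{ij} r_{ij}$ on $V_{ij}$.

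Let $E$ be $Y$ with the interiors of the ten handlebodies $V_{ij}$ removed, and form $N$ by gluing a copy of $H$ in place of each. Regard $\Theta$ as the $1$-skeleton of the torus $T^2$, and form $K$ by attaching ten tori to $G$ along the maps $\alpha_{ij}$. This is a triangulable $2$-complex. Since $T^2$ is a $K(\Z^2,1)$, Lemma~\ref{lem-H}(1) shows that $r_{ij} \co \partial V_{ij} \to T^2$ extends over the corresponding copy of $H$. So $\varphi_0|_E$ extends to a map $\varphi \co N \to K$.

The covering $\wt G \to G$ extends to a $\Z^3$-covering $\wt K \to K$, and we mark its pullbacks with tildes. The handlebodies and the copies of $H$ lift homeomorphically, because the $a_i$ are closed in $\wt G$. The manifold $\wt E$ is connected, and hence so is $\wt N$.

\emph{Condition \textup{(a)}.} By Lemma~\ref{lem-H}(1) and the Mayer--Vietoris sequence, $H_1(\wt N)$ and $H_1(\wt Y)$ are the same quotient of $H_1(\wt E)$. The complex $\wt K$ is obtained from $\wt G$ by attaching disks along commutators, so $H_1(\wt K) = H_1(\wt G)$. Under these identifications, $\wt\varphi_*$ is the isomorphism $H_1(\wt Y) \to H_1(\wt G)$.

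\emph{Condition \textup{(b)}.} Suppose that $f \co \wt N \to Z$ is a map to a graph with uniformly bounded fibers. Consider a copy of $H$ in $\wt N$, and the handlebody $V \subset \wt Y$ that it replaced. The homomorphism from $\pi_1(H)$ to the free group $\pi_1(f(H))$ has cyclic image, so it factors through $H_1(H)$. It therefore kills the two meridians of $V$. Extending first over the meridian disks and then over the remaining ball, we extend $f|_{\partial V}$ to a map $V \to f(H)$. The image of $\pi_1(V)$ is cyclic, since $\pi_1(\partial V) \to \pi_1(V)$ is onto.

Doing this for every copy of $H$ gives a map $f' \co \wt Y \to Z$. A fiber of $f'$ meets $V$ only if the corresponding fiber of $f$ meets $H$, so the fibers of $f'$ are uniformly bounded. Choose $s \co G \to Y$ with $\varphi_0 s$ homotopic to the identity, and lift it to an equivariant map $\wt s \co \wt G \to \wt Y$. Then $f' \wt s$ also has uniformly bounded fibers. The map $s\alpha_{ij}$ is homotopic to the inclusion of $\Theta_{ij}$. So $\wt s$ carries each translate of $a_i \vee a_j$, up to homotopy, into a lift of $V_{ij}$, and the images of the two translated loops in $\pi_1(Z)$ commute. As this holds for all $i<j$, the map $f'\wt s$ contradicts Lemma~\ref{lem-grid}.
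\end{proof}

The non-orientable examples are modeled on the mod $3$ Pontryagin surface; compare~\cite[Example~13]{ABG}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm-nonor}]
We apply Proposition~\ref{prop-real} with $k=2$. View the pair of pants $\Pi$ as a round sphere with three equal holes evenly spaced along the equator. Let $\mu$ be the rotation by $2\pi/3$ about the polar axis followed by the reflection in the equator, and let $H'$ be the mapping torus of $\mu$. Its boundary is a single Klein bottle. The group $H_1(\Pi)$ is generated by the boundary classes $e_1,e_2,e_3$, with $e_1+e_2+e_3=0$ and $\mu_* e_i = -e_{i+1}$, so its coinvariants vanish. Thus the projection $H' \to S^1$ identifies $H_1(H')$ with $\Z$, and $H_1(\partial H') \cong \Z \oplus \Z/2$ maps onto $3\Z$.

Now let $G$ be the $1$-skeleton of the square torus divided into two triangles by a diagonal. It is again a wedge of three circles. Let $Y$ be the connected sum of three non-orientable $S^2$-bundles over the circle. Choose $\varphi_0 \co Y \to G$ inducing an isomorphism on $\pi_1$, so that each circle of $G$ corresponds to an orientation-reversing loop. The boundaries $\alpha_1,\alpha_2 \co S^1 \to G$ of the triangles also reverse orientation. So they are represented by the cores of disjoint solid Klein bottles $V_1,V_2 \subset Y$, and as before we may assume that $\varphi_0 = \alpha_i r_i$ on $V_i$ for retractions $r_i$.

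Let $E$ be $Y$ minus the interiors of the $V_i$, and form $N$ by gluing a copy of $H'$ in place of each $V_i$. Let $J \simeq S^1$ be the mapping cylinder of the threefold covering of the circle. Form $K$ by attaching two copies of $J$ to $G$ along their domain circles, using $\alpha_1$ and $\alpha_2$. The map $r_i \co \partial V_i \to J$ represents three times a generator of $H^1(\partial V_i;\Z) \cong \Z$, as does the restriction of the projection $H'\to S^1$. So $r_i$ extends to a map $H' \to J$ that is an isomorphism on $H_1$. This defines $\varphi \co N \to K$. Collapsing the target circles of the two cylinders gives a map $K \to T^2$, along which we pull back the universal covering. As before, $\wt N$ is connected.

By the Mayer--Vietoris sequence, $H_1(\wt N)$ is obtained from $H_1(\wt Y)$ by adjoining, for each triangle of the plane, a generator $\xi$ and the relation that $3\xi$ equals the class of the boundary of that triangle. The group $H_1(\wt K)$ is obtained in the same way from the first homology of the triangular grid. Hence $\wt\varphi_*$ is an isomorphism, which gives (a). We also see that every loop in the grid is divisible by $3$ in $H_1(\wt K)$.

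For (b), let $F$ be the composition $\wt N \to \wt K \to \R^2$. Choose $s \co G \to E$ with $\varphi_0 s$ homotopic to the identity, and let $\gamma_m$ be the image of the boundary of $[-m,m]^2$ under a fixed lift of $s$. The class of $\gamma_m$ is divisible by $3$ in $H_1(\wt N)$, and hence in $H_1(Q)$ for some compact $Q \subset \wt N$. If $\UW_1(\wt N)$ were finite, (F) would give a map $F' \co Q \to \R^2$ omitting a point of the unit disk, with $|F-F'|$ bounded independently of $m$. The winding number of $F'(\gamma_m)$ around that point would be divisible by $3$, but it equals $\pm1$ for large $m$.
\end{proof}

\begin{remark}
By~\eqref{eq-disp}, the manifold $\wt M$ in the proof of Proposition~\ref{prop-real} satisfies (V) when $\eps$ is small. So there is a complete orientable $3$-manifold that satisfies (V) and (A) and has infinite $1$-width. Thus some finiteness assumption on $H_1$ is needed even for the qualitative conclusion of~\cite{ABG}, that the macroscopic dimension is at most $1$.
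\end{remark}

In higher dimensions, an obstruction comes from the framing of the collapsed circles. The following is a variant of the examples in~\cite{Bol, KS}.

\begin{example}\label{ex-high}
Let $n\ge4$. Give $T^{n-1} \times S^1$ a product spin structure that is non-bounding on the last factor, where $T^{n-1}=\R^{n-1}/\Z^{n-1}$. Let $D$ be a small round ball at the center of the unit cube. Perform surgery inside $D \times S^1$ on its core circle, with the framing for which the spin structure extends. We obtain a spin manifold $N$ and a smooth map $\varphi \co N \to T^{n-1}$ that is the projection outside the modified copy of $D\times S^1$ and sends that copy into $D$. For a fixed metric $g$, the metrics $\varphi^* g_{\mathrm{flat}} + \eps^2 g$ have volume tending to $0$ with $\eps$.

Going around a lift of $D$ lengthens a chord by a factor of at most $\pi/2$. So in the $\Z^{n-1}$-cover, for all small $\eps$,
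\[
|\wt\varphi(x) - \wt\varphi(y)| \le d(x,y) \le 1.6\,|\wt\varphi(x) - \wt\varphi(y)| + C,
\]
with $C$ independent of $\eps$. By van Kampen's theorem, $\wt\varphi$ induces an isomorphism on $\pi_1$ over any connected union of closed unit cubes. Hence every loop in $B_r(x)$ contracts within distance $1.6(r+\sqrt n)+C$ of $x$. Fix $r$ so that this is less than $2r$, and scale the metric by $1/r$. For large $R$, the quotient $N_R$ of the cover by $R\Z^{n-1}$ satisfies (A), and its volume is as small as we wish.

Composing the map $N_R \to \R^{n-1}/R\Z^{n-1}$ with the collapse of the complement of a large ball gives an $O(1/R)$-Lipschitz map from $N_R$ to the unit sphere $S^{n-1}$. One of its regular fibers is a circle with the non-bounding spin structure. The spin bordism class of a regular fiber is a homotopy invariant, so the map is not null-homotopic. If $\UW_{n-2}(N_R)$ were less than a small multiple of $R$, the formula in (F), followed by radial projection, would deform it to a map that is not surjective. So $\UW_{n-2}(N_R) \ge cR$, and Conjecture~\ref{conj-abg} fails for every $n \ge 3$.
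\end{example}

\section{Open questions}

The examples in Theorem~\ref{thm-sharp} exploit the difference between homology and homotopy. This suggests the following repair of Conjecture~\ref{conj-abg}. By Example~\ref{ex-high}, its analogue fails in higher dimensions.

\begin{question}
Is there a universal bound on $\UW_1(M)$ for closed $3$-manifolds satisfying \textup{(V)} in which every loop in $B_1(x)$ is contractible in $B_2(x)$, for all $x$?
\end{question}

Our construction also leaves open the $3$-dimensional case of the conjecture on universal covers of balls~\cite[Conjecture~9]{ABG}.

There is a version of the problem with no volume bound. For a path metric space $X$ and an abelian group $\Lambda$, the \emph{homological width} $\HW_k(X;\Lambda)$ is the infimal $r$ such that every null-homologous $k$-cycle with coefficients in $\Lambda$ bounds in the $r$-neighborhood of its support. It is conjectured in~\cite[Conjecture~12]{ABG} that $\UW_k(X) \le c_k \HW_k(X;\Q/\Z)$. Lemma~\ref{lem-grid} shows that this fails for $k=1$, whatever the coefficients.

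\begin{example}\label{ex-hw}
Start with the cubic grid $\wt G$, and translate the loops $a_1,\dots,a_5$ to each vertex. For each vertex and each pair $i<j$, attach a new loop $\xi$ at that vertex and a $2$-cell imposing the relation $(\xi a_i)^2(\xi a_j)^2 = \xi^3$. Give the resulting complex $X$ a periodic length metric. By the Lyndon--Sch\"utzenberger theorem, every map from $X$ to a graph makes $a_i$ and $a_j$ commute. So $\UW_1(X) = \infty$ by Lemma~\ref{lem-grid}.

On the other hand, $\xi$ occurs in the boundary of its own $2$-cell with coefficient $1$, and in the boundary of no other cell. So if a cellular $2$-chain has boundary $z$, then each of its cells meets the support of $z$. Every singular $1$-cycle is homologous to a cellular one within a bounded neighborhood of its support. Hence $\HW_1(X;\Lambda)$ is finite, with a bound independent of $\Lambda$.
\end{example}

This example says nothing about the corresponding homotopical statement.

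\begin{question}
Suppose that every contractible loop in a compact Riemannian polyhedron $X$ contracts in its $1$-neighborhood. Is $\UW_1(X)$ bounded by a universal constant?
\end{question}

This is related to the question of whether the $1$-width of the universal cover controls that of the base, raised in~\cite[Question~10]{ABG} and studied in~\cite{ABP}.

\end{document}
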